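# The Price of Free Riding in Large Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players divide a budget among a private good, a local public good and links to other providers. In a large society with normal goods, an arbitrarily small linking cost destroys a fixed share of the gains from free riding, in every equilibrium. Nobody provides more than a constant multiple of the linking cost, so cheaper links lead to more and smaller providers. I characterize the limits of equilibria: players consume as if they bought a private good under a tariff with an explicit price floor. With common preferences, the loss in any finite society equals, up to constants, a simple statistic of the game without linking costs. For a smooth bounded wealth distribution, it vanishes if and only if the linking cost is small relative to $n^{-1/2}$. Dividing the society into groups, or making one untargeted grant, recovers the loss.

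## 1 Introduction

Much useful information is produced by volunteers and can be read free of charge. Reading it still takes effort, because each source has to be found and followed. Search engines and social platforms have made this effort very small, and they have also made the pool of potential sources very large. Does information then become a pure public good?

Existing theory suggests that it can. In Galeotti and Goyal (2010), one player providing for everyone is an equilibrium however large the society is and however cheap links are. Kinateder and Merlino (2021), henceforth KM, add budgets and income effects. For a given set of players, their equilibria approach the global public good equilibrium of Bergstrom, Blume and Varian (1986) as the linking cost $k$ vanishes. They also prove a law of the few: in large societies, the providers who attract links are a negligible share of the population.

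This paper shows that the answer is nevertheless negative in KM's model. It makes two main contributions.

The first is to solve the model for large societies with heterogeneous preferences and bounded wealth. If the marginal propensity to consume the public good is at least $\underline\gamma>0$, nobody provides much more than $k(1+1/\underline\gamma)$. Obtaining the good through links therefore costs at least about $\underline\gamma/(1+\underline\gamma)$ per unit, whatever $k$ is (Theorem 1). As $k\to0$, the network acts as a market for a private good, and Theorem 2 identifies the tariffs that can prevail in it. In almost all equilibria, the entire network is worth no more to a player than a constant multiple of $k$ (Proposition 1).

The second contribution is to determine when linking costs can be ignored. Let preferences be common, and let $x_i^0$ be the contributions when links are free. For every population, wealth vector and linking cost, the loss in every equilibrium is within constant factors of $\sum_i\min\{x_i^0,k\}$ (Theorem 3). For a smooth bounded wealth distribution, the transition occurs when $nk^2$ is of order one, and I compute the equilibrium provision levels along it (Theorem 4).

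These results change the model's implications for inequality and policy. Cheap links do little for the poor unless the wealth distribution has a long upper tail. Restricting who may link to whom can benefit almost everyone. A grant to one arbitrary player, at a vanishing cost per head, benefits everyone.

The closest work is the following. Galeotti and Goyal (2010) and Kinateder and Merlino (2017) study fixed demands for the public good. The former find equilibria with many small hubs and bound their number from above, but these coexist with the star. The upper bound on the core in Theorem 1 is the analogue of theirs. The lower bound, which holds in every equilibrium and drives the welfare results, is new to my knowledge. The core–periphery structure that I start from is due to KM. Sadler and Golub (2021) and Arieli et al. (2026) derive related structures from other payoffs, and Allouch (2015) studies income effects on fixed networks.

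The frictionless benchmark is the large-economy limit of Andreoni (1988) and Fries, Golding and Romano (1991). I show that it is not robust to small access costs. In that benchmark, provision rises with group size (Chamberlin, 1974; McGuire, 1974). Here a larger group can be worse for all its members, as Olson (1965) argued. Other routes to a decline in provision include miscoordination in large groups (Nöldeke and Peña, 2020) and the breakdown of reputations (Langtry, 2025).

Section 2 presents the model, and Section 3 solves it for large societies. Section 4 treats common preferences. Section 5 turns to inequality and policy, and Section 6 to other linking technologies. Section 7 concludes. Proofs are collected in the appendix.

## 2 Model

The game is that of KM. The private good is measured by expenditure, so personal prices are absorbed in preferences.

**Players and strategies.** Each player $i\in\{1,\dots,n\}$ chooses provision $x_i\ge0$, private consumption $y_i\ge0$ and links $g_{ij}\in\{0,1\}$ for $j\ne i$. A link costs $k>0$. With $\eta_i=\sum_jg_{ij}$, her budget is $x_i+y_i+k\eta_i=w_i$.

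**Payoffs.** Player $i$ consumes $\bar x_i=x_i+\sum_jg_{ij}x_j$ of the public good and obtains $U_i(\bar x_i,y_i)$.

**Types.** Each player has a type $\theta$ in a compact metric space $\Theta$. Wealth $w_\theta>0$ and utility $U_\theta(t,y)$ are jointly continuous. Utility is nondecreasing and quasi-concave. Both properties are strict on the set of bundles preferred to $(0,0)$, which includes all strictly positive bundles. The Engel curve $\gamma_\theta(W)$ is the optimal $t$ on the line $t+y=W$.

**Assumption 1.** *The derivative $\gamma_\theta'(W)$ exists, is jointly continuous, and lies in $[\underline\gamma,\overline\gamma]\subset(0,1)$.*

This says that both goods are strictly normal. It is maintained except in Proposition 4.

**Equilibrium.** Following KM, a pure Nash equilibrium is *sociable* if no player has another best reply whose set of links strictly contains hers. Every strict equilibrium is sociable. "Equilibrium" means sociable equilibrium throughout.

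The *core* is $C=\{i:x_i\ge k\}$, and the other players are *outsiders*. Write
$$m=|C|,\qquad X=\sum_{i\in C}x_i,\qquad L=mk,\qquad Z=X-L.$$
An outsider who links to the whole core receives $X$, pays the link bill $L$, and gains $Z$.

**Benchmarks.** Let $\phi_\theta=\gamma_\theta^{-1}$ and
$$a_\theta(X)=w_\theta+X-\phi_\theta(X),\qquad A(X)=\max_{\theta\in\Theta}a_\theta(X).$$
Thus $a_\theta(X)$ is what an active player of type $\theta$ spends on provision and links when she consumes $X$. Its positive part is the replacement function of Cornes and Hartley (2007). Both $a_\theta$ and $A$ decrease at a rate between $\underline s=1/\overline\gamma-1>0$ and $\overline s=1/\underline\gamma-1$. Let $\Theta(X)$ be the set of types attaining $A(X)$.

Define $X^I<X^F$ by $A(X^I)=X^I$ and $A(X^F)=0$. Then $X^I=\max_\theta\gamma_\theta(w_\theta)$ is the largest provision in isolation. When links are free, total provision solves $X=\sum_i\max\{a_i(X),0\}$. In a large society it tends to $X^F$, and player $i$'s bundle tends to $(X^F,w_i)$. I call this the *frictionless limit*.

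**Large societies.** A society is *$\varepsilon$-dense* if, for each $\theta\in\Theta$, more than $X^I/k$ players satisfy $|a_i-a_\theta|\le\varepsilon$ on $[0,2X^F]$. A *random society* has types drawn independently from a distribution with support $\Theta$. By compactness, for fixed $k$ and $\varepsilon>0$, a random society is almost surely $\varepsilon$-dense for all large $n$.

## 3 Main Analysis

The first step turns KM's core–periphery description into necessary and sufficient conditions.

**Lemma 1.** *(i) There is an equilibrium with core $C$ and core provision $X$ if and only if*
$$a_i(X)\ge mk\quad\text{for all } i\in C,\tag{1}$$
$$\sum_{i\in C}\big[a_i(X)-(m-1)k\big]=X,\tag{2}$$
$$a_j(X+k)<(m+1)k\quad\text{for all } j\notin C.\tag{3}$$
*In it, all links point to the core, core members link to each other, and $x_i=a_i(X)-(m-1)k$ for $i\in C$.*

*(ii) Suppose that, given preferences, wealth levels are independent and atomless. Then almost surely every pure Nash equilibrium has this form.*

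By part (ii), the results of Sections 3–5 need no refinement when wealth is continuously distributed.

As an example, let everyone have wealth $1$ and utility $\sqrt{ty}$. Members of a core of size $m$ provide $x=(1-(m-1)k)/(m+1)$. For $1\le m<n$, this is an equilibrium if and only if $k\le x<3k$. With $k=0.01$ and $n>50$, the core has between 25 and 50 members:

| | Provision $X$ | Link bill $L$ | Outsider's utility |
|---|---|---|---|
| Frictionless limit | 1 | 0 | 1 |
| Core of 25 | 0.73 | 0.25 | 0.74 |
| Core of 50 | 0.50 | 0.50 | 0.50 |

Utility in isolation is $0.50$. Reducing $k$ in a sufficiently large society hardly changes these numbers.

### 3.1 Large Societies

The example is typical. Let $V_i(p)=\max\{U_i(t,y):pt+y\le w_i\}$ be $i$'s utility if she must buy the good privately at price $p$, and let
$$q=\frac{\underline\gamma}{1+\underline\gamma}.$$

**Theorem 1.** *Let the society be $\varepsilon$-dense, with $k+\varepsilon\le X^I$. In every equilibrium:*

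*(i) every player provides less than $k/q+\varepsilon$;*

*(ii) $\dfrac{X^I-k-\varepsilon}{k/q+\varepsilon}<m\le\dfrac{X^I}{k}$;*

*(iii) $V_i(1)\le U_i\le V_i(p)$ for every player $i$, where $p=q/(1+q\varepsilon/k)$.*

In a random society, $\varepsilon$ can be taken to zero as $n$ grows. The network is then worth at most a fall in the price of the good from $1$ to $q$, and $q$ does not depend on $k$.

To see why, take a core member who provides $x$. The core cannot hold everyone who resembles her, so she has a twin outside it. The twin can copy her links and link to her as well, which makes him richer by $x-k$. He spends at least $\underline\gamma(x-k)$ of this on the public good. He stays outside the core only if this amount is below $k$, that is, only if $x<k/q$.

The lower bound in (iii) describes nearly all equilibria.

**Proposition 1.** *Fix $k<X^I$ with $X^I/k$ not an integer. In a random society, almost surely, equilibria exist for large $n$, and all but a fraction $O(1/n)$ of the equilibrium cores have $\lfloor X^I/k\rfloor$ members. With such a core, nobody is better off than she would be in isolation with extra wealth $k/(1-\overline\gamma)$.*

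### 3.2 The Network as a Market

Given an equilibrium, define its *tariff* as the following function $P$. It vanishes at zero, equals $rk$ at the sum of the $r$ largest core contributions, is linear in between, and has slope one beyond $X$. It approximates the cost of consuming each amount of the public good.

Let
$$q(X)=\Big(1+\max_{\theta\in\Theta(X)}\phi_\theta'(X)\Big)^{-1}\ge q.$$
Call a convex function $P$ with $P(0)=0$ *admissible*, with *quota* $X$, if

- $P(X)=A(X)$;
- its slope lies in $[q(X),1]$ below $X$ and equals $1$ above $X$.

**Theorem 2.** *Take a sequence of $\varepsilon$-dense societies with $k\to0$ and $\varepsilon/k\to0$.*

*(i) Every sequence of equilibria has a subsequence whose tariffs converge uniformly to an admissible $P$. Along it, core provision converges to the quota of $P$. Uniformly across players, $i$'s bundle approaches the solution of*
$$\max U_i(t,y)\quad\text{s.t.}\quad P(t)+y\le w_i.$$

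*(ii) Let $\Theta$ be the product of a nondegenerate wealth interval and a set of preferences. Every admissible tariff whose quota satisfies $A(X)>q(X)X$ is the limit of a sequence of equilibrium tariffs. So is every limit of such tariffs.*

Every admissible tariff satisfies $A(X)\ge q(X)X$, so the two parts differ only in the case of equality. If all Engel curves have the same constant slope, the limits are exactly the admissible tariffs. Everyone then ranks highest the tariff with price $q$ up to the quota that solves $A(X)=qX$. Everyone ranks lowest the tariff $P(t)=t$, which is isolation. In particular, the constant in Theorem 1 is sharp.

## 4 Homogeneous Preferences and Prices

Theorems 1 and 2 let the society grow first, whereas KM's convergence result lets $k$ vanish first. This section covers the ground between them.

**Assumption 2.** *All players have the same utility function.*

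Let $h(X)=\phi(X)-X$. When links are free, contributions are $x_i^0=\max\{w_i-h(X^0),0\}$, where $X^0=\sum_ix_i^0$. Define
$$D=(X^0-X)+L,\qquad \Lambda=\sum_i\min\{x_i^0,k\}.$$
The *loss* $D$ is the shortfall in core provision plus the bill for reaching the core. The statistic $\Lambda$ is what a free rider would lose if contributions stayed at $x^0$: she would link to those above $k$ and reproduce the others herself.

**Theorem 3.** *Let Assumption 2 hold. For every $n$, every wealth vector, every $k>0$ and every equilibrium, $X\le X^0$ and*
$$\frac{\underline\gamma}{3}\,\Lambda\ \le\ D\ \le\ \max\Big\{\frac3{\underline\gamma^2},\frac1{1-\overline\gamma}\Big\}\,\Lambda .$$

One might expect a core to save on links by concentrating provision. Theorem 3 says that it never reduces the loss by more than a constant factor. It also gives a test that is independent of equilibrium selection. The global public good model is a good approximation if and only if the contributions it predicts are, for the most part, large relative to $k$.

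For smooth wealth distributions, the transition can be computed.

**Theorem 4.** *Let Assumption 2 hold. Consider random societies in which wealth has a density $f$ on $[\underline w,\overline w]$ that is continuous and positive at $\overline w$. Let $n\to\infty$, $k\to0$ and $f(\overline w)\,nk^2\to\lambda\in[0,\infty]$. The following limits hold in probability.*

*(i) If $\lambda=0$, then $X\to X^F$ and $L\to0$, uniformly over equilibria.*

*(ii) If $\lambda>0$, then, uniformly over equilibria, $L-A(X)\to0$ and $X$ approaches the set of solutions in $[X^I,X^F]$ of*
$$\frac{A(X)^2}{2\lambda}\ \le\ X-A(X)\ \le\ \frac{A(X)^2}{2\lambda}+A(X)\phi'(X),\tag{4}$$
*where $1/\infty=0$. Conversely, every $X$ in that interval that satisfies both inequalities strictly is a limit of equilibrium provisions.*

Since $X^F$ violates (4), the frictionless limit is reached if and only if $k\sqrt n\to0$. Without frictions, there are of order $\sqrt n$ contributors, who give amounts of order $1/\sqrt n$. (I recall this count from work by Xu, 2002. The bound needed here is proved in the appendix.) Linking costs matter once they are comparable to these contributions.

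For utility $\sqrt{ty}$ and $\overline w=1$, the limits satisfy $X=1-L$, and $L$ fills the interval
$$\Big[\sqrt{16\lambda^2+2\lambda}-4\lambda,\ \ \sqrt{4\lambda^2+2\lambda}-2\lambda\Big].$$
If $f(\overline w)=1$, a million players and $k=0.001$ correspond to $\lambda=1$. The formula then puts the fall in provision between 24 and 45 percent.

## 5 Income (Re)Distribution

### 5.1 Income Distribution and Inequality

Let $e_i$ be the wealth that would give $i$ her equilibrium utility in isolation.

**Corollary 1.** *Let everyone have utility $t^\alpha y^{1-\alpha}$, with $\alpha\in(0,1)$. Under the conditions of Theorem 1,*
$$w_i\le e_i\le(1+1/\alpha+\varepsilon/k)^\alpha\,w_i .$$
*In the frictionless limit, $e_i=\overline w^{\,\alpha}w_i^{1-\alpha}/(1-\alpha)$, where $\overline w$ is the highest wealth.*

Since $(1+1/\alpha)^\alpha<2$, a large network never doubles anyone's real income. Take $\alpha=1/2$ and two players with a wealth ratio of 100. Free links reduce the ratio of their real incomes to 10. With any positive linking cost, it stays above 57 in a sufficiently large society.

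The bound can fail if the richest players have no near twins. The next result allows unbounded wealth.

**Proposition 2.** *Let Assumption 2 hold with $\gamma(W)=\alpha W$, and fix $k$. Draw wealth independently from a continuous distribution $F$ whose density $f$ is continuous and positive for large $w$. Suppose $(1-F(w))/f(w)\to\sigma\in[0,\infty]$ as $w\to\infty$. As $n\to\infty$, the largest value of $X/m$ across equilibria converges in probability to*
$$k(1+1/\alpha)+\sigma.$$
*If $\sigma=\infty$, the smallest value also diverges.*

With a Gaussian tail, $\sigma=0$, and the average link is worth no more than under bounded wealth. With a lognormal or Pareto tail, $\sigma=\infty$, and links absorb a vanishing share of the value of provision. Thus extreme inequality at the top is what makes the good cheap to reach.

### 5.2 Segregation and Redistribution

**Proposition 3.** *Let $k\to0$. Let $n$ grow so fast that random societies are $\varepsilon$-dense with probability tending to one, where $\varepsilon/k\to0$. Compare any equilibrium under the policies below with any equilibrium without them.*

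*(i) Let preferences and wealth be as in Theorem 4. Divide players, without regard to wealth, into groups of between $1/k$ and $2/k$ members, and forbid links across groups. The share of players who are strictly better off tends to one in probability.*

*(ii) Let $T=2X^F/\underline\gamma$. Tax everyone $T/n$ and pay $T$ to any one player. With probability tending to one, the unique equilibrium core consists of the recipient, and every player is strictly better off.*

Both policies limit the supply of twins. KM's Proposition 7 also redistributes towards a single hub, using knowledge of equilibrium contributions, and they ask how a planner could learn tastes. Part (ii) shows that no such knowledge is needed to remove the loss due to linking. The planner needs only $T$, and any larger constant also works. The ordinary underprovision of a public good remains.

## 6 Robustness and Extensions

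**Geography and decay.** Suppose there are finitely many types. A link from type $\theta$ to a player $j$ of type $\theta'$ costs $k_{\theta\theta'}>0$ and delivers $\delta_{\theta\theta'}x_j$, where $\delta_{\theta\theta'}\in(0,1]$. Replace Assumption 1 by the requirement that Engel curves increase at a rate of at least $\underline\gamma\ge0$. This allows the fixed demands of Galeotti and Goyal (2010).

**Proposition 4.** *Suppose type $\theta$ has more than $1+w_\theta/k_{\theta\theta}$ members and $\kappa=\delta_{\theta\theta}(1-\underline\gamma)<1$. In every equilibrium, each player of this type provides less than*
$$\max\Big\{\max_{\theta'}k_{\theta\theta'},\ \ k_{\theta\theta}\,\frac{1/\delta_{\theta\theta}+\underline\gamma}{1-\kappa}\Big\}.$$

Scaling down all linking costs scales down this bound in proportion. With one-way flows, a large hub therefore survives in a large society only at the boundary $\kappa=1$, where there is no decay and crowding out can be complete.

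**Two-way flows.** Now return to the model of Section 2, but let $\bar x_i=x_i+\sum_j\max\{g_{ij},g_{ji}\}x_j$.

**Proposition 5.** *There is a constant $B$ such that, for each sufficiently small $k$, the following holds almost surely in all large random societies. Every equilibrium has $m\ge\sqrt{2X^F/k}-B$. Some equilibrium has $m\le\sqrt{2X^F/k}+2$ and gives each player a bundle within $B\sqrt k$ of $(X^F,w_i)$.*

Income effects again rule out the star. The price floor does not carry over, however. Core members now receive links that others pay for, and this saving lets them provide more than their twins would.

## 7 Conclusions

The law of the few says that the core is small relative to the population. Welfare depends on its size relative to $1/k$. Without income effects, one provider can serve everyone. With income effects, the smallest core in a large society has of order $k^{-1/2}$ members under two-way flows, and of order $1/k$ under one-way flows. In the last case, the public good is in effect a private good sold at a bounded discount.

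The analysis concerns pure strategies and direct spillovers, and Theorems 3 and 4 assume common preferences. I have not determined what happens when players can relay what they receive. A curator could then give access to many small providers through one link, and it is open whether curators would fragment in the same way.

## Appendix: Proofs

**Proof of Lemma 1.** Fix the provisions of the players other than $i$. Let $S_i$ be the sum of those that are at least $k$, and set
$$W_i=w_i+\sum_{j\ne i}\max\{x_j-k,0\},\qquad \xi_i=\gamma_i(W_i)-S_i .$$
Every feasible bundle satisfies $\bar x_i+y_i\le W_i$. Call a best reply *maximal* if no other best reply has a strictly larger set of links. Three facts hold.

(a) *No best reply links to a player with $x_j<k$.* Replacing that link by own provision would raise consumption.

(b) *If $\xi_i\ge0$, the only maximal best reply links to all $j$ with $x_j\ge k$ and provides $\xi_i$.* This strategy attains the best bundle with $\bar x_i+y_i\le W_i$. By (a), any other best reply uses a subset of its links.

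(c) *If a maximal best reply has $x_i\ge k$, then $x_i=\xi_i$.* A missing link to a player with $x_j\ge k$ could be financed out of $x_i$ without lowering consumption. So all these links are present, and the bundle lies on the line $\bar x_i+y_i=W_i$. As $x_i>0$, it is a local optimum on that line, hence the global one.

Thus, in a maximal best reply, $x_i\ge k$ if and only if $\xi_i\ge k$, and then $x_i=\xi_i$.

For $i\in C$, the equation $x_i=\xi_i$ reads $\phi_i(X)=w_i+X-x_i-(m-1)k$, that is, $x_i=a_i(X)-(m-1)k$. This gives (1) and (2). For $j\notin C$, the inequality $\xi_j<k$ reads $\gamma_j(w_j+Z)<X+k$, which is (3).

Conversely, suppose (1)–(3) hold. Give core members these strategies and outsiders any maximal best reply to them. Outsiders then provide less than $k$. By (a), their provisions affect nobody's best replies. This proves (i).

For (ii), take any pure Nash equilibrium. Let $C'=\{i:x_i>k\}$, with size $m'$ and total provision $X'$. As in (c), a player with $x_i\ge k$ links to all other members of $C'$ and to some number $r_i$ of players who provide exactly $k$, and she consumes $\gamma_i(W_i)$. Hence
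$$X'=\sum_{i\in C'}\big[a_i(X'+r_ik)-(m'-1+r_i)k\big].$$
This determines $X'$ from the integers $r_i$ and the types in $C'$. A player $j$ with $x_j=k$ must satisfy $\gamma_j(w_j+X'-m'k)=X'+(r_j+1)k$, which holds for at most one value of $w_j$. There are finitely many choices of $C'$, $j$ and the integers. So almost surely nobody provides exactly $k$ in any Nash equilibrium. Then (b) and (c) apply to all best replies. ∎

The following consequences are used repeatedly. If the core is nonempty, then $mk\le X$ and, by (1), $mk\le A(X)\le A(mk)$. Therefore, in every equilibrium,
$$L\le A(X),\qquad L\le X^I,\qquad X<X^F.\tag{A-1}$$
Also, $X\ge\gamma_i(w_i)$ for core members and $X+k>\gamma_j(w_j+Z)$ for outsiders, so
$$X+k>\max_i\gamma_i(w_i).\tag{A-2}$$

**Proof of Theorem 1.** By (A-1), $m\le X^I/k$. By density, every type is therefore within $\varepsilon$ of some outsider, and (3) gives
$$A(X+k)<(m+1)k+\varepsilon.\tag{A-3}$$
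Take $\theta\in\Theta(X)$, so that $A(X)-A(X+k)\le a_\theta(X)-a_\theta(X+k)$. For $i\in C$,
$$x_i\le A(X)-(m-1)k<k+\phi_\theta(X+k)-\phi_\theta(X)+\varepsilon\le k/q+\varepsilon.\tag{A-4}$$
Outsiders provide less than $k$. This proves (i).

By (A-3), $A(X+k)<X+k+\varepsilon$. If $X+k\le X^I-\varepsilon$, then $A(X+k)\ge X^I\ge X+k+\varepsilon$, a contradiction. Hence $X>X^I-k-\varepsilon$, and (ii) follows from (i).

Finally, $p\le1$ and $px_j\le k$ for all $j$. So $p\bar x_i+y_i\le x_i+k\eta_i+y_i=w_i$, which gives $U_i\le V_i(p)$. Isolation guarantees $V_i(1)$. ∎

**Proof of Proposition 1.** Let $M=\lfloor X^I/k\rfloor$ and $\theta\in\Theta(X^I)$. Then $a_\theta(Mk)>Mk$. For a core of $M$ copies of $\theta$, the solution of (2) therefore exceeds $Mk$, and (1) holds strictly. By continuity, (1) holds for any $M$ players in some neighborhood of $\theta$. So does (3), because
$$A(X+k)\le A((M+1)k)<X^I<(M+1)k.$$
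Almost surely, a positive limiting share of the players lies in that neighborhood. There are thus at least $cn^M$ equilibrium cores of size $M$ for large $n$, for some $c>0$. There are $O(n^{M-1})$ smaller sets, and by (A-1) there are no larger cores.

If $m=M$, any core member satisfies $X\le\gamma_i(w_i+Z)\le X^I+\overline\gamma Z$. Also $X=Mk+Z>X^I-k+Z$. Hence $Z<k/(1-\overline\gamma)$. Every player's bundle satisfies $\bar x_i+y_i\le w_i+Z$, which completes the proof. ∎

**Proof of Theorem 2.** *Part (i).* Index the sequence by $\nu$. The tariffs $P_\nu$ are convex and 1-Lipschitz, and have slope one beyond $X^F$. Pass to a subsequence with $P_\nu\to P$ uniformly, $X_\nu\to X$, and $\theta_\nu\to\theta$ for some $\theta_\nu\in\Theta(X_\nu)$. Then $\theta\in\Theta(X)$.

By (A-1) and (A-3), $P_\nu(X_\nu)=L_\nu\to A(X)$, so $P(X)=A(X)$. By (A-4),
$$\limsup\ \max_ix_i/k\le1+\phi_\theta'(X)\le1/q(X).$$
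So the slope of $P$ is at least $q(X)$, and $P$ is admissible.

Each equilibrium bundle satisfies $P_\nu(\bar x_i)+y_i\le w_i$, because $\eta_i$ links deliver at most the sum of the $\eta_i$ largest contributions. Conversely, any player can consume at least $t$ at a cost of at most $P_\nu(t)+k+\max_jx_j$. To do so, she takes core members in decreasing order of provision until she reaches $\min\{t,X_\nu\}$. She links to them, supplies her own contribution if she is among them, and provides any remainder herself. The excess $k+\max_jx_j$ tends to zero.

Take any sequence of players whose types converge to some $\theta'$ and whose bundles converge. The limit bundle satisfies $P(t)+y\le w_{\theta'}$. It is at least as good as every bundle satisfying this inequality strictly, so it is optimal under $P$. The budget set is convex, so the optimum is unique, and it is continuous in the type by the maximum theorem. Compactness of $\Theta$ now gives uniform convergence.

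*Part (ii).* By a diagonal argument, the set of limits of equilibrium tariffs is closed. Let $P$ be admissible with quota $X$, and put $\ell=A(X)$ and $\rho=1/q(X)>2$. By hypothesis, $1\le X/\ell<\rho$. If $X=\ell$, then $P(t)=t$, which is a limit of admissible tariffs that are linear up to quotas slightly above $X^I$. So assume $1<X/\ell<\rho$.

The derivative of $P^{-1}$ on $[0,\ell]$ is nonincreasing and lies in $[1,\rho]$. Mixing it slightly with the constant $X/\ell$ preserves its integral. By closedness, we may therefore assume that it lies in $[1+2\zeta,\rho-3\zeta]$ for some $\zeta\in(0,1)$.

I first construct a core from ideal types. Let $m=\lceil\ell/k\rceil$, and define $\tilde X$ by
$$A(\tilde X+k)=(m+1-\zeta)k.$$
Then $\tilde X+k\le X$ and $X-\tilde X=O(k)$. The expansion $a_\theta(X-u)=a_\theta(X)+u(\phi'_\theta(X)-1)+o(u)$ is uniform in $\theta$. Maximizing over the compact set $\Theta$ gives $A(X-u)=A(X)+(\rho-2)u+o(u)$ as $u\downarrow0$. Hence
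$$A(\tilde X)-(m-1)k=(\rho-\zeta)k+o(k).$$
For $i=1,\dots,m$, set
$$\tilde x_i=\frac{\tilde X}{X}\Big[P^{-1}\big(i\ell/m\big)-P^{-1}\big((i-1)\ell/m\big)\Big].$$
These numbers sum to $\tilde X$. For small $k$, they lie in $[(1+\zeta)k,(\rho-2\zeta)k]$.

Take a type in $\Theta(\tilde X)$. It has the highest wealth, since $\Theta$ is a product. Lower its wealth by $A(\tilde X)-(m-1)k-\tilde x_i$, which is positive and $O(k)$. This yields $\theta_i\in\Theta$ with $a_{\theta_i}(\tilde X)-(m-1)k=\tilde x_i$. These $m$ types satisfy (1) and (2), so $m\le X^I/k$, as in (A-1).

By density, there are $m$ distinct players within $\varepsilon$ of these types. Substituting them changes the left side of (2) by at most $m\varepsilon$. That side decreases at a rate of at least $m\underline s$, so the solution moves by at most $\varepsilon/\underline s$. Each provision, and the value of $A$ at the solution plus $k$, therefore moves by $O(\varepsilon)=o(k)$. Conditions (1) and (3) had slack $\zeta k$, so they still hold, and Lemma 1 gives an equilibrium. The sum of its $r$ largest contributions is $P^{-1}(r\ell/m)+o(1)$, uniformly in $r$. Hence its tariff converges to $P$. ∎

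**Preliminaries under Assumption 2.** Put $\tau=mk+h(X)$ and $b=\phi(X+k)-\phi(X)\le k/\underline\gamma$. Core members provide $x_i=k+w_i-\tau$, and (1)–(3) become
$$w_i\ge\tau\ \ (i\in C),\qquad Z=\sum_{i\in C}(w_i-\tau),\qquad w_j<\tau+b\ \ (j\notin C).\tag{A-5}$$
Order wealth as $w_{(1)}\ge\dots\ge w_{(n)}$, and let $G(r)=\sum_{i\le r}(w_{(i)}-w_{(r+1)})$. If $m<n$, one of the $m+1$ richest players is an outsider, so
$$\tau>w_{(m+1)}-b\qquad\text{and}\qquad Z\le G(m)+mb.\tag{A-6}$$

An equilibrium exists by the construction in KM's Proposition 4, which I recall for later use. If $\gamma(w_{(1)})<k$, the empty core works. Otherwise, add players to the core in decreasing order of wealth until (3) holds. Let $X_r$ solve (2) for the $r$ richest players.

Condition (1) holds at $r=1$ and is preserved at each step. Indeed, failure of (3) means $w_{(r+1)}-h(X_r+k)\ge(r+1)k$. If $X_{r+1}\le X_r+k$, this gives (1) at $r+1$. Otherwise, the incumbents provide less than before, so the newcomer, who is the poorest member, provides more than $k$. Call the result the *richest-first equilibrium*.

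**Proof of Theorem 3.** Suppose the core is empty. Then $\gamma(w_i)<k$ for all $i$. If $x_i^0>0$, then $\phi(x_i^0)\le x_i^0+h(X^0)=w_i$, so $x_i^0<k$. Hence $\Lambda=X^0=D$.

Now let the core be nonempty. Since $x_i\le w_i-h(X)$ on $C$, we have $X\le\sum_i\max\{w_i-h(X),0\}$, and so $X\le X^0$. Put
$$d=X^0-X,\qquad \tau_0=h(X^0),\qquad u=\tau-\tau_0,\qquad R=\sum_{j\notin C}x_j^0 .$$
Then
$$L-\overline sd\le u\le L-\underline sd,\qquad R=d+\sum_{i\in C}(x_i-x_i^0).\tag{A-7}$$

*Lower bound.* Clearly $\Lambda\le L+R$, so we may assume $R>0$. Some outsider then has $\tau_0<w_j<\tau+b$, which gives $-u<b$. For $i\in C$, it follows that $x_i-x_i^0\le k-u<k+b$. By (A-7), $R\le d+(1+1/\underline\gamma)L$. Hence $\Lambda\le d+(2+1/\underline\gamma)L\le3D/\underline\gamma$.

*Upper bound when $u>k$.* Every core member has $x_i^0\ge u>k$, so $L\le\Lambda$. By (A-7), $d<L/\underline s$. Thus $D\le(1+1/\underline s)\Lambda=\Lambda/(1-\overline\gamma)$.

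*Upper bound when $u\le k$.* Core members have $x_i=w_i-\tau_0+k-u$ and $x_i>0$, so $x_i\ge x_i^0$. Hence $d\le R$. Outsiders have $x_j^0\le k+b\le2k/\underline\gamma$, so $R\le2\Lambda/\underline\gamma$. By (A-7), $L\le k+\overline sd$, and therefore $D\le k+d/\underline\gamma$. Since $X^0\ge X\ge k$, we have $\Lambda\ge k$. So $D\le(1+2/\underline\gamma^2)\Lambda\le3\Lambda/\underline\gamma^2$. ∎

**Proof of Theorem 4.** Here $A(X)=\overline w-h(X)$. Let $N(v)$ be the number of players with $w_i\ge\overline w-v$. It is binomial, with mean $(1+o(1))nf(\overline w)v$ as $v\to0$.

*Part (i).* Choose $c$ with $f(\overline w)c^2>X^F$. With probability tending to one, $N(c/\sqrt n)\,c/\sqrt n>X^F$ and $N(2c/\sqrt n)\le3f(\overline w)c\sqrt n$. On this event, $h(X^0)\ge\overline w-2c/\sqrt n$, since otherwise total contributions would exceed $X^F\ge X^0$. Thus $X^0\to X^F$ and $\Lambda\le3f(\overline w)ck\sqrt n\to0$. Apply Theorem 3.

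*Part (ii).* By Chebyshev's inequality, $kN(vk)\to\lambda v$ in probability for every $v>0$. Inverting these monotone functions gives, for every fixed $c$,
$$\max_{r\le c/k}\Big|\frac{\overline w-w_{(r)}}k-\frac{rk}\lambda\Big|\to0\tag{A-8}$$
in probability. This includes $\lambda=\infty$. It suffices to argue along subsequences on which these limits hold almost surely.

Take any sequence of equilibria. By (A-1) and (A-2), eventually $1\le m\le X^I/k<n$. By (A-6) and (A-8), $\tau=\overline w-O(k)$, so $L=A(X)+o(1)$. Also $G(m)=L^2/(2\lambda)+o(1)$ and $mb=L\phi'(X)+o(1)$. Hence (A-6) gives the upper inequality in (4) at every limit point of $X$.

If $\lambda=\infty$, the lower inequality follows from $Z\ge0$. If $\lambda<\infty$, the bound $\tau=\overline w-O(k)$ implies that the wealth ranks $r_1<\dots<r_m$ of the core members are $O(1/k)$. Since $r_m-r_i\ge m-i$, (A-5) and (A-8) give
$$Z\ge\sum_{i\le m}\big(w_{(r_i)}-w_{(r_m)}\big)\ge\frac{L^2}{2\lambda}-o(1).$$

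For the converse, let $X^*$ satisfy (4) strictly. Put $\ell=A(X^*)>0$ and
$$\beta=\frac{X^*-\ell}{\ell}-\frac{\ell}{2\lambda}\in(0,\phi'(X^*)).$$
Let the core consist of the $m=\lfloor\ell/k\rfloor$ richest players, and let $\hat w$ be their mean wealth. Equation (2) reads $h(X)=\hat w-(m-1)k-X/m$. Since $\hat w\to\overline w$, its solution tends to $X^*$. Now $\tau=\hat w-Z/m$, and (A-8) gives $\hat w-w_{(m)}=k\ell/(2\lambda)+o(k)$. So both $w_{(m)}-\tau$ and $w_{(m+1)}-\tau$ equal $\beta k+o(k)$. As $b=k\phi'(X^*)+o(k)$, the conditions (A-5) eventually hold. ∎

**Proof of Corollary 1.** Here $q=\alpha/(1+\alpha)$, $V_i(p)=\alpha^\alpha(1-\alpha)^{1-\alpha}p^{-\alpha}w_i$ and $X^F=\alpha\overline w/(1-\alpha)$. Substitute these into Theorem 1(iii) and into $U(X^F,w_i)$. ∎

**Proof of Proposition 2.** Here $b=k/\alpha$ and $h(X)=sX$, with $s=1/\alpha-1$. By (A-2), every equilibrium has $X>\alpha w_{(1)}-k$. So $X\to\infty$ uniformly over equilibria, and $\tau\ge\tau_n:=s(\alpha w_{(1)}-k)$. Let $N_n$ count the players with wealth at least $\tau_n$. Then $m\le N_n$. Since $\tau_n\to\infty$, almost surely $N_n/n\to0$ and $w_{(N_n+1)}\to\infty$.

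Let $H=-\log(1-F)$. By the representation of exponential order statistics in Rényi (1953), the variables $E_i=i\,[H(w_{(i)})-H(w_{(i+1)})]$, $i<n$, are independent standard exponentials. Since $1/H'\to\sigma$, the mean value theorem gives, for $r\le N_n$,
$$G(r)=\sum_{i\le r}i\,(w_{(i)}-w_{(i+1)})=\sum_{i\le r}\sigma_iE_i,$$
where $\sigma_i\to\sigma$ uniformly over $i\le N_n$. By the strong law, the averages $r^{-1}\sum_{i\le r}E_i$ are bounded away from zero and infinity in probability, uniformly in $r$. They are also uniformly close to one for large $r$, with high probability.

Let $\sigma<\infty$. By (A-6), $X/m\le k+b+G(m)/m$, which is bounded in probability uniformly over equilibria. Hence the smallest equilibrium $m$ diverges, and $X/m\le k+b+\sigma+o(1)$ in probability, uniformly over equilibria.

For the reverse inequality, let $m$ be the core size in the richest-first equilibrium. Condition (3) fails at step $m-1$, so
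$$X_{m-1}\ge(m-1)(k+b)+G(m-1).$$
Moreover $X_m\ge X_{m-1}-k/s$. Otherwise every incumbent would provide more at step $m$ than at step $m-1$, while the total would be smaller. Thus $X_m/m\ge k+b+\sigma-o(1)$ in probability.

Let $\sigma=\infty$. In any equilibrium, let $r$ count the players with $w_i\ge\tau$, so that $m\le r\le N_n$. If $r=1$, then $X/m=X$, which diverges. If $r\ge2$, then (A-5) gives
$$Z\ge\sum_{i\le r}(w_{(i)}-\tau)-rb\ge G(r-1)-rb.$$
So $X/m\ge Z/r\ge G(r-1)/r-b$, which diverges in probability uniformly in $r$. ∎

**Proof of Proposition 3.** Let $\hat X<X^F$ solve $A(\hat X)=q\hat X$. Without the policies, Theorem 1(i) and (A-1) give $pX\le L\le A(X)$, where $p\to q$. Hence $X\le\hat X+o(1)$. Nobody consumes more than $X+k$, so $U_i\le U_i(\hat X,w_i)+o(1)$ uniformly in $i$. By compactness, $U_\theta(X^F,w_\theta)-U_\theta(\hat X,w_\theta)$ is bounded away from zero. It therefore suffices to show that the players in question obtain at least $U_i(X^F,w_i)-o(1)$ under each policy.

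(i) Each group is a random society to which Theorem 4(i) applies, so its core provision tends to $X^F$ and $A(X)\to0$ in probability. A core member consumes $(X,w_i-a_i(X))$, and an outsider can obtain $(X,w_i-L)$. Both obtain at least $U(X,w_i-A(X))$. The expected share of players in groups where this is not a strict improvement thus tends to zero. Markov's inequality completes the argument.

(ii) Eventually the recipient has wealth above $T$, so her demand in isolation exceeds $2X^F$. By (A-2), $X>X^F$ in any equilibrium. Every other player then has $a_j(X)<0$ and is an outsider. The core consisting of the recipient satisfies (1)–(3). Every player can now afford the bundle $(X^F,w_i-k-T/n)$. ∎

**Proof of Proposition 4.** Call a link *worthwhile* if it delivers at least its cost. Let $S_i$ be the total delivered by $i$'s worthwhile links, and $W_i$ her wealth plus their net value. Facts (a) and (b) in the proof of Lemma 1 hold with these definitions. Fact (c) holds for a player who provides at least her largest linking cost.

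Write $k=k_{\theta\theta}$ and $\delta=\delta_{\theta\theta}$. Suppose a player $i$ of type $\theta$ violates the bound. By (c), she forms all her worthwhile links, and $\gamma_\theta(W_i)=x_i+S_i$. She cannot afford to link to all other members of her type, so one of them, $j$, has $\delta x_j<k$. Since $\delta x_i\ge k$, the worthwhile links of $j$ are those of $i$ together with a link to $i$. Hence
$$\xi_j=\gamma_\theta(W_i+\delta x_i-k)-S_i-\delta x_i\ \ge\ (1-\kappa)x_i-\underline\gamma k\ \ge\ k/\delta .$$
By (b), $x_j=\xi_j\ge k/\delta$, a contradiction. ∎

**Proof of Proposition 5.** *Lower bound.* As in (a), nobody sponsors a link to an outsider. Outsiders thus face the same problem as under one-way flows. As in (c), any two core members are joined by a link, so $\sum_{i\in C}\eta_i\ge m(m-1)/2$. Budgets then bound $m$ independently of $n$. For $k<X^I$ and large $n$, the core is nonempty, since otherwise there would be no links and someone would provide more than $k$.

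Since core members are active, their bundles are optimal on their budget lines. So, for $i\in C$,
$$x_i+k\eta_i=a_i(\bar x_i)\le A(X),\qquad X\le\bar x_i<X^F.\tag{A-9}$$
An outsider with $a_j(X)\ge(m+1)k$ has $\xi_j\ge\underline\gamma k$. By (b), she provides $\xi_j$ and links to the whole core. By (A-9), there are at most $X^F/(\underline\gamma k)$ such outsiders.

As $n$ grows, every type has arbitrarily many players whose functions $a_j$ are within $k$ of its own on $[0,X^F]$. Applying this to a type in $\Theta(X)$ shows that $A(X)<(m+2)k$ in every equilibrium once $n$ is large. Summing (A-9) over the core yields $X\le km(m+5)/2$. Also $X\ge X^F-(m+2)k/\underline s$. Together these imply $X^F\le k(m+B)^2/2$ for a constant $B$.

*Construction.* Let $m$ be the least odd integer that is at least $\sqrt{2X^F/k}$. Let $\tilde X$ solve $A(\tilde X)=\tilde X/m+k(m-1)/2$. For small $k$, we have $\tilde X>0$ and $0<A(\tilde X)<mk$. So $\tilde X=X^F-O(\sqrt k)$.

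For large $n$, choose $m$ players very close to a type in $\Theta(\tilde X)$. Arrange them in a circle and let each link to the next $(m-1)/2$. Let them provide $x_i=a_i(X)-k(m-1)/2$, where $X$ solves $\sum_ix_i=X$. By continuity, we can ensure that $0<A(X)<mk$ and $x_i\ge\tilde X/(2m)>k$. All other players link to the whole core and provide nothing. All bundles are then within $O(\sqrt k)$ of $(X^F,w_i)$.

Each core member has the largest attainable value of $\bar x_i+y_i$ and divides it optimally. It remains to check that an outsider $j$ cannot improve on $K=(X,w_j-mk)$. Since $a_j(X)<mk$, we have $\gamma_j(w_j+Z)<X$. So no feasible bundle with $t\ge X$ is better than $K$.

Every feasible bundle $(t,y)$ with $t<X$ lies on or below the line through $K$ with slope $-k/\min_{i\in C}x_i$, which is $O(\sqrt k)$ in absolute value. By compactness, there is $\zeta>0$ such that $U_\theta(X^F+1,w_\theta-\zeta)>U_\theta(X^F,w_\theta)$ for all $\theta$. For small $k$, the bundle $(X^F+1,w_j-\zeta)$ also lies below that line, and it is preferred to $(t,y)$. The bundle $K$ dominates a convex combination of the two. By quasi-concavity, $K$ is at least as good as $(t,y)$.

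Any further link is strictly wasteful for every player, so the equilibrium is sociable. ∎
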